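\documentclass[pra,aps,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{All bound states of linearly coupled trapped and anti-trapped wave fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all bound states of the one- and two-dimensional (1D and 2D) linear
systems in which a component held in a harmonic-oscillator (HO) trap is coupled
to a component placed in an inverted HO potential. Every finite-power eigenstate
is proved to be a Gaussian times a polynomial. For each parity or vorticity and
each order $N=1,2,\ldots$ there are exactly $N$ codimension-one families,
determined by an $N\times N$ tridiagonal matrix. The exact solutions of Hacker
and Malomed are the case $N=1$. Contrary to the conclusion drawn earlier from
variational and numerical results, there are no bound states at generic values of
the parameters: outside a closed set of measure zero, every input eventually
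leaves the trap. Near each exact family, the leading term of the leakage rate is
obtained in closed form for arbitrary coupling. For $N=1$ it is exponentially
small at strong coupling. In the presence of the cubic nonlinearity of either
sign, every linear bound state is proved to continue into a unique branch of
embedded solitons, provided that the mismatch between the components is adjusted
to the power.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic-oscillator (HO) potentials are the standard means of confining matter
waves in Bose-Einstein condensates \cite{Pit} and light in graded-index
waveguides \cite{KA}. An inverted (anti-HO) potential does the opposite, and its
spectrum is continuous on the whole real axis. A localized mode of a system which
includes such a potential is therefore a \emph{bound state in the continuum}
\cite{vNW}. Nonlinear counterparts of these modes are known as \emph{embedded
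solitons} \cite{embedded}.

Hacker and Malomed \cite{HM} introduced one- and two-dimensional (1D and 2D)
dual-core systems with the HO potential in one core and the anti-HO potential in
the other, extending their study of a half-trapped coupler \cite{HM0}. For each
parity in 1D and each vorticity in 2D they found one exact bound state, valid
under one constraint on the parameters. From a variational approximation and
numerical solutions they further concluded that bound states exist at all values
of the parameters. The same picture is quoted in the recent work \cite{SMAC},
which treats normalizable states of a single equation with potentials steeper
than the anti-HO one. To our knowledge, the full set of bound states of the
coupled system has not been determined.

Related questions have been studied in other models. Polynomial solutions under a
constraint are familiar in quantum Rabi models as Juddian solutions
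\cite{Judd,EB,RW}, where they make up an exceptional part of a discrete spectrum.
For several Rabi models with continuous spectra, \'{S}widerski and Zieli\'{n}ski
\cite{SZ} used the asymptotics of three-term recurrences to exclude embedded
eigenvalues altogether. Yu and Lu \cite{YL} proved the existence of bound states
in the continuum for three weakly coupled Schr\"{o}dinger equations with
finite-range potentials. Embedded eigenvalues are generally expected to be
destroyed by perturbations \cite{Simon,AHS}, but this principle does not decide
the issue for a given three-parameter model at finite coupling.

The aim of the present work is to solve the existence problem for the system of
Ref.~\cite{HM} completely, at any strength of the coupling. In the HO basis the
system reduces to a three-term recurrence which has no nonzero square-summable
tail. Hence the expansion of a bound state must terminate, and the Juddian
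solutions exhaust the point spectrum. This yields an infinite hierarchy of new
exact states, and it shows that the generic bound states reported in
Ref.~\cite{HM} do not exist in the infinite domain.

The systems and the recurrence are introduced in Section II. Section III gives
the classification of the bound states. Section IV treats generic parameters,
proving the decay of all inputs and calculating the leakage rate near the exact
families. Small-amplitude nonlinear states are classified in Section V, and
Section VI is the conclusion. All results are analytical.

\section{The one- and two-dimensional systems}

\subsection{The equations in the oscillator basis}

In dimension $d=1$ or $2$, with propagation distance $z$, the system of
Ref.~\cite{HM} is
\begin{align}
iu_{z}&=(H_{0}-\omega )u-\lambda v-\sigma |u|^{2}u,  \label{u}\\
iv_{z}&=(H_{0}-gr^{2})v-\lambda u-\sigma |v|^{2}v,  \label{v}
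\end{align}
\begin{equation}
H_{0}=\frac{1}{2}\left( -\nabla ^{2}+r^{2}\right) ,\qquad g=\frac{1+\kappa }{2}.
\end{equation}
The $v$ component feels the expulsive potential $-\kappa r^{2}/2$, with
$\kappa >0$. The coupling constant is $\lambda >0$, the mismatch $\omega $ is
real, and $\sigma =0$ or $\pm 1$. We set $\sigma =0$ until Section V, and denote
by $H$ the linear operator on the right-hand side. A \emph{bound state} is a
nonzero solution $\{u,v\}=\{U,V\}e^{-i\mu z}$ with real $\mu $ and finite power,
\begin{equation}
P=\int |U|^{2}d^{d}x+\int |V|^{2}d^{d}x\equiv P_{u}+P_{v}<\infty .
\end{equation}
No rate of decay is assumed.

The problem splits into sectors labeled by the factor $\mathcal{Y}_{S}=x^{S}$,
$S=0,1$, in 1D, and $\mathcal{Y}_{S}=r^{S}e^{\pm iS\theta }$, $S=0,1,2,\ldots $,
in 2D. A sector enters only through the number
\begin{equation}
\beta =S+d/2.
\end{equation}
(With $\mathcal{Y}_{S}$ a solid spherical harmonic, the linear results hold in
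any dimension.) An orthonormal basis in the sector is
\begin{equation}
\phi _{n}=\frac{C_{S}}{\rho _{n}}\,\mathcal{Y}_{S}\,L_{n}^{(\beta -1)}(r^{2})
e^{-r^{2}/2},\qquad
\rho _{n}=\sqrt{\frac{\Gamma (n+\beta )}{n!\,\Gamma (\beta )}},\qquad n\geq 0,
\end{equation}
where $L_{n}^{(\beta -1)}$ are Laguerre polynomials and $C_{S}$ normalizes
$\phi _{0}$. It satisfies $H_{0}\phi _{n}=E_{n}\phi _{n}$, with
$E_{n}=2n+\beta $, and
\begin{equation}
r^{2}\phi _{n}=E_{n}\phi _{n}-\sqrt{(n+1)(n+\beta )}\,\phi _{n+1}
-\sqrt{n(n+\beta -1)}\,\phi _{n-1}.  \label{r2}
\end{equation}
Writing $U=\sum u_{n}\phi _{n}$, $V=\sum v_{n}\phi _{n}$, and projecting the
stationary equations onto $\phi _{n}$, we obtain
\begin{gather}
(E_{n}-\omega -\mu )u_{n}=\lambda v_{n},  \label{A}\\
a_{n}v_{n+1}+a_{n-1}v_{n-1}+(b_{n}-\mu )v_{n}=\lambda u_{n},  \label{B}\\
a_{n}=g\sqrt{(n+1)(n+\beta )},\qquad b_{n}=\frac{1-\kappa }{2}E_{n},\qquad
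a_{-1}=0.  \label{ab}
\end{gather}
The power is $P=\sum (|u_{n}|^{2}+|v_{n}|^{2})$. Since
$\sum_{n\geq 0}1/a_{n}=\infty $, Carleman's criterion \cite{Teschl} shows that
$H$ is self-adjoint on its maximal domain.

\subsection{The solutions at large $n$}

Define an angle $\alpha \in (0,\pi )$ and a scaled eigenvalue $\nu $ by
\begin{equation}
\cos \alpha =\frac{\kappa -1}{\kappa +1},\qquad g\sin \alpha =\sqrt{\kappa },
\qquad \nu =\frac{\mu }{2\sqrt{\kappa }}.
\end{equation}
Let $(\mu ,\omega )$ vary in a bounded complex domain with
$|\mathrm{Im}\,\mu |<\sqrt{\kappa }/4$. For a large enough integer $M$,
Eq.~(\ref{A}) eliminates $u_{n}$ at $n>M$, leaving
\begin{equation}
a_{n}v_{n+1}+a_{n-1}v_{n-1}+\left( b_{n}-\mu
-\frac{\lambda ^{2}}{E_{n}-\omega -\mu }\right) v_{n}=0,\qquad n>M.
\label{tail}
\end{equation}
This equation has two solutions which are analytic in $(\mu ,\omega )$, do not
vanish at $n\geq M$, and satisfy, uniformly in the domain,
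\begin{equation}
f_{n}^{\pm }=n^{-1/2\mp i\nu }e^{\pm in\alpha }\left[ 1+O(n^{-1/2})\right] .
\label{Jost}
\end{equation}

The derivation is the usual discrete Levinson argument \cite{BL}. Set
$h_{n}^{\pm }=(E_{n}/2)^{-1/2\mp i\nu }e^{\pm in\alpha }$. We have
$a_{n}=g(E_{n}+1)/2+O(1/n)$, $a_{n-1}=g(E_{n}-1)/2+O(1/n)$, and
$b_{n}=-gE_{n}\cos \alpha $. The Taylor expansion gives
\begin{equation}
a_{n}h_{n+1}^{\pm }+a_{n-1}h_{n-1}^{\pm }
=\left[ gE_{n}\cos \alpha +\mu +O(1/n)\right] h_{n}^{\pm },
\end{equation}
so $h_{n}^{\pm }$ solve Eq.~(\ref{tail}) with the residual $O(1/n)h_{n}^{\pm }$.
Substitute $(v_{n+1},v_{n})^{T}=\Phi _{n}c_{n}$, where the columns of $\Phi _{n}$
are $(h_{n+1}^{\pm },h_{n}^{\pm })^{T}$, so that
$n\det \Phi _{n}\rightarrow 2i\sin \alpha \neq 0$. After division by $a_{n-1}$,
Eq.~(\ref{tail}) becomes $c_{n-1}=(1+\Delta _{n})c_{n}$, with analytic matrices
$\Delta _{n}=O(n^{-2+2|\mathrm{Im}\,\nu |})=O(n^{-7/4})$. The product
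$(1+\Delta _{n+1})(1+\Delta _{n+2})\cdots $ converges uniformly and equals
$1+O(n^{-3/4})$. Taking its columns as $c_{n}$, and using
$|h_{n}^{\mp }/h_{n}^{\pm }|=O(n^{1/4})$, we arrive at Eq.~(\ref{Jost}).

The Wronskian does not depend on $n\geq M$, and the limit $n\rightarrow \infty $
gives
\begin{equation}
a_{n}\left( f_{n+1}^{+}f_{n}^{-}-f_{n}^{+}f_{n+1}^{-}\right) =2i\sqrt{\kappa }.
\label{Wr}
\end{equation}
For real $\mu $ and $\omega $ we have $f^{+}=(f^{-})^{\ast }$. In this case, for
any solution $v=A_{+}f^{+}+A_{-}f^{-}$, the Wronskians of $v$ with $f^{\mp }$
yield $|A_{+}|+|A_{-}|\leq \mathrm{const}\cdot \sqrt{n}\,(|v_{n}|+|v_{n+1}|)$. If
$v$ is square-summable, the right-hand side tends to zero along a subsequence.
Thus, \emph{for real $\mu $ and $\omega $, a square-summable solution of
Eq.~(\ref{tail}) vanishes at all $n\geq M$.}

\section{Exact solutions for all bound states of the linear system}

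\subsection{The complete hierarchy}

For $N\geq 1$, define the symmetric tridiagonal $N\times N$ matrix $T_{N}$, with
rows and columns numbered from $0$ to $N-1$, by
\begin{equation}
(T_{N})_{nn}=b_{n}+\frac{\lambda ^{2}}{2(N-n)},\qquad
(T_{N})_{n,n+1}=(T_{N})_{n+1,n}=a_{n}.  \label{T}
\end{equation}
It does not contain $\omega $. As $a_{n}\neq 0$, an eigenvector is determined by
its first entry, and also by its last one. Hence both entries are nonzero, and
the eigenvalues $\mu _{N,1}<\cdots <\mu _{N,N}$ are simple and analytic in
$(\kappa ,\lambda )$.

The main result is the following. \emph{A sector contains a bound state with
eigenvalue $\mu $ if and only if, for some $N\geq 1$ and $1\leq j\leq N$,}
\begin{equation}
\mu =\mu _{N,j}(\kappa ,\lambda ),\qquad
\omega =\omega _{N,j}(\kappa ,\lambda )\equiv 2N+\beta
-\mu _{N,j}(\kappa ,\lambda ).  \label{main}
\end{equation}
\emph{The state is unique up to a factor. In terms of the eigenvector
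$(v_{0},\ldots ,v_{N-1})$ of $T_{N}$, it is}
\begin{equation}
V=\sum_{n=0}^{N-1}v_{n}\phi _{n},\qquad
U=\frac{a_{N-1}v_{N-1}}{\lambda }\phi _{N}
-\frac{\lambda }{2}\sum_{n=0}^{N-1}\frac{v_{n}}{N-n}\phi _{n}.  \label{UV}
\end{equation}

To prove the necessity, take a bound state. By Section II B, $v_{n}=0$ for all
large $n$. Not all $v_{n}$ vanish, since Eq.~(\ref{B}) would then give $U=0$ as
well. Let $N-1$ be the largest index with $v_{n}\neq 0$. Equation (\ref{B}) gives
$u_{n}=0$ for $n>N$, and
\begin{equation}
\lambda u_{N}=a_{N-1}v_{N-1}\neq 0.  \label{uN}
\end{equation}
Equation (\ref{A}) at $n=N$ then forces $\omega +\mu =E_{N}$. At $n<N$ it gives
$u_{n}=-\lambda v_{n}/[2(N-n)]$, which turns Eqs.~(\ref{B}) with $n<N$ into
$T_{N}v=\mu v$. This proves Eqs.~(\ref{main}) and (\ref{UV}). The value of $N$ is
fixed by $\omega +\mu $, and the eigenvalues of $T_{N}$ are simple, which gives
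the uniqueness. Conversely, under condition (\ref{main}) the same substitutions
show that the finite sums (\ref{UV}) satisfy Eqs.~(\ref{A}) and (\ref{B}) at
every $n$.

\subsection{States of the first and second orders}

For $N=1$, Eq.~(\ref{main}) reads
\begin{equation}
\mu =\frac{\lambda ^{2}+(1-\kappa )\beta }{2},\qquad
\omega =2+\frac{(1+\kappa )\beta -\lambda ^{2}}{2}.  \label{N1}
\end{equation}
The values $\beta =1/2$, $3/2$, and $S+1$ reproduce, respectively, the even,
dipole, and 2D exact solutions of Ref.~\cite{HM}. The first new states have
$N=2$:
\begin{equation}
\mu _{\pm }=\frac{(1-\kappa )(\beta +1)}{2}+\frac{3\lambda ^{2}}{8}\pm
\frac{1}{2}\sqrt{\left( 1-\kappa +\frac{\lambda ^{2}}{4}\right) ^{2}
+\beta (1+\kappa )^{2}},\qquad \omega _{\pm }=4+\beta -\mu _{\pm }.  \label{N2}
\end{equation}

The even and odd 1D states with $N=1$ never coexist \cite{HM}, but states of
different orders can. On the curve $\lambda ^{2}=3\kappa -5$,
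$\omega =3(7-\kappa )/4$, the even state with $\mu _{+}$ coexists with the
first-order dipole. For instance, at $\kappa =3$, $\lambda =2$, $\omega =3$,
direct substitution confirms the two solutions
\begin{align}
\{U,V\}&=\{1+8x^{2}-4x^{4},\;4x^{2}-6\}\,e^{-x^{2}/2}, & \mu &=3/2,\\
\{U,V\}&=\{x-2x^{3},\;2x\}\,e^{-x^{2}/2}, & \mu &=1/2.
\end{align}
Their superposition is a beam whose intensity swings from side to side with
period $2\pi $ and emits no radiation.

\subsection{The absence of bound states at generic parameters}

The infinitely many surfaces (\ref{main}) might conceivably be dense in the
parameter space. This is not so: \emph{every bound state obeys}
\begin{equation}
\Omega \equiv \omega +\frac{\lambda ^{2}}{2}>2,\qquad
N+\beta \leq \Omega +\frac{4\Omega ^{3}}{9(1+\kappa )}.  \label{bound}
\end{equation}

To show this, take the real eigenvector with $\sum v_{n}^{2}=1$, write $k=N-n$,
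and set $q=\sum kv_{n}^{2}\geq 1$. By Eq.~(\ref{r2}), with $v_{N}=0$,
\begin{equation}
R\equiv \int r^{2}|V|^{2}d^{d}x=\sum_{n=0}^{N-1}t_{n}^{2}>0,\qquad
t_{n}=\sqrt{n+\beta }\,v_{n}-\sqrt{n+1}\,v_{n+1}.
\end{equation}
The relation $\omega =v^{T}(E_{N}-T_{N})v$ takes the form
$\omega =\sum [2k-\lambda ^{2}/(2k)]v_{n}^{2}+gR$. Therefore
\begin{equation}
\Omega \geq 2q+gR>2.  \label{qR}
\end{equation}
Next, $y_{n}=\sqrt{n+\beta }\,|v_{n}|$ satisfies $y_{n}\leq |t_{n}|+y_{n+1}$ and
$y_{N}=0$. The Cauchy-Schwarz inequality gives $y_{n}^{2}\leq kR$, that is,
$(N+\beta )v_{n}^{2}\leq kR+kv_{n}^{2}$. We sum this over $k\leq 2q$. By the
definition of $q$, those terms carry at least half of $\sum v_{n}^{2}$, hence
\begin{equation}
(N+\beta )/2\leq q(2q+1)R+q\leq 3q^{2}R+q.
\end{equation}
Finally, Eq.~(\ref{qR}) implies $2q\leq \Omega $ and, by the inequality of the
arithmetic and geometric means, $gq^{2}R\leq (\Omega /3)^{3}$. This yields
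Eq.~(\ref{bound}).

Equation (\ref{bound}) limits both the order and the vorticity. Thus the total
number of bound states is always finite, and their existence at given parameters
is decided by finitely many determinants $\det (T_{N}+\omega -E_{N})$. Only
finitely many surfaces (\ref{main}) meet any bounded region of the parameter
space. Consequently, \emph{the set of $(\kappa ,\lambda ,\omega )$ which admit a
bound state is closed, nowhere dense, and of measure zero.} At fixed $\kappa $
and $\lambda $, the admissible mismatches form a sequence tending to $+\infty $.

This disproves the existence of bound states at all parameters asserted in
Ref.~\cite{HM}. The methods used there do not test it. The variational ansatz is
localized by construction, and zero boundary conditions in a finite domain always
make the spectrum discrete. A natural interpretation is that those calculations
approximate leaky modes, which are considered next.

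\section{Generic spectra and leaky modes}

\subsection{Delocalized states and emptying of the trap}

\emph{Apart from the eigenvalues (\ref{main}), the spectrum of $H$ is purely
absolutely continuous. For any finite-power input orthogonal to the bound states,
and any radius $r_{0}$,}
\begin{equation}
P_{u}(z)\rightarrow 0,\qquad \int_{r<r_{0}}|v|^{2}d^{d}x\rightarrow 0
\qquad (z\rightarrow \infty ).  \label{decay}
\end{equation}
At generic parameters this applies to every input.

For the proof we eliminate the tail exactly, as in the $J$-matrix method
\cite{HY}. Fix a sector and a bounded range of $\mathrm{Re}\,\mu $. Let $H_{M}$
be the real symmetric matrix of $H$ on the $2M+2$ coefficients with $n\leq M$,
and let $\mathbf{e}$ be the unit vector corresponding to $v_{M}$. Define the
analytic complex symmetric matrix
\begin{equation}
D(\mu ,\omega )=H_{M}-\mu +a_{M}\frac{f_{M+1}^{-}}{f_{M}^{-}}\,
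\mathbf{e}\,\mathbf{e}^{T}.  \label{D}
\end{equation}
For real $\omega $ and $0<\mathrm{Im}\,\mu <\sqrt{\kappa }/4$, the sequence
$f^{-}$ is square-summable and $f^{+}$ is not. If $F$ is supported at $n\leq M$,
the $v$ component of $(H-\mu )^{-1}F$ is therefore proportional to $f^{-}$ at
$n\geq M$, and the part $\Psi $ of $(H-\mu )^{-1}F$ with $n\leq M$ solves
$D\Psi =F$. Hence $D$ is invertible there, and $D^{-1}$ is a block of the
resolvent. This block continues meromorphically across the real axis. By Stone's
formula, the spectral measure of $F$ is absolutely continuous away from a
discrete set, so it has no singular continuous part. Since $M$ may be arbitrarily
large, such $F$ are dense, which proves the first statement.

By the Riemann-Lebesgue lemma, a solution orthogonal to the bound states tends
weakly to zero. If the input lies in the domain of $H$, the conservation of
$\Vert H\{u,v\}\Vert $ bounds $H_{0}u$ in $L^{2}$, and $\nabla ^{2}v$ in $L^{2}$
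on each ball. The compactness of $H_{0}^{-1}$, and interior regularity with
Rellich's theorem, turn the weak convergence into Eq.~(\ref{decay}). General
inputs follow by density and the conservation of the power.

\subsection{The leakage rate near the exact solutions}

\subsubsection{The result}

A \emph{leaky mode} is a solution of Eqs.~(\ref{A}) and (\ref{B}) with
$\mathrm{Im}\,\mu <0$ and the outgoing tail $f^{-}$. Equivalently, $\mu $ is a
pole of the continued resolvent $D^{-1}$. The intensity of the mode decays as
$e^{-\gamma z}$, with $\gamma =-2\,\mathrm{Im}\,\mu $.

Let $\Psi _{b}=\{u_{n},v_{n}\}$ be any state (\ref{UV}), taken real and
normalized by $P_{u}+P_{v}=1$. Denote its parameters (\ref{main}) by $\mu _{b}$
and $\omega _{b}$, and set $X(\zeta )=\sum_{n=0}^{N}\rho _{n}u_{n}\zeta ^{n}$.
\emph{At $\omega =\omega _{b}+\delta $, with small real $\delta \neq 0$, the
bound state turns into a leaky mode with
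$\mu =\mu _{b}-P_{u}\delta +O(\delta ^{2})$ and}
\begin{gather}
\gamma =2\pi w(\mu _{b})\left[ \frac{u_{N}P_{v}\,|X(e^{i\alpha })|}
{\rho _{N}v_{0}}\right] ^{2}\delta ^{2}+O(\delta ^{3}),  \label{gamma}\\
w(\mu )=\frac{(2\sin \alpha )^{\beta }}{4\pi \sqrt{\kappa }\,\Gamma (\beta )}\,
e^{(2\alpha -\pi )\nu }\left\vert \Gamma \left( \frac{\beta }{2}+i\nu \right)
\right\vert ^{2}.
\end{gather}
\emph{The coefficient of $\delta ^{2}$ never vanishes.} The quadratic law is an
instance of Fermi's golden rule \cite{Simon}, and $w$ is the Meixner-Pollaczek
weight \cite{KLS}. The feature specific to this system is that the coefficient is
found exactly in $\lambda $.

\subsubsection{Reduction to the amplitude of a delocalized state}

At $(\mu _{b},\omega _{b})$, Eqs.~(\ref{A}) and (\ref{B}) have a second real
solution, $\Psi _{d}=\{\tilde{u}_{n},\tilde{v}_{n}\}$. It is defined by
\begin{equation}
\tilde{u}_{n}=0\quad (n<N),\qquad \tilde{v}_{n}=0\quad (n\leq N),\qquad
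\tilde{u}_{N}=1,  \label{Psid}
\end{equation}
and is continued to $n>N$ by the recurrence. Take $M>N$. At $n\geq M$ we have
$\tilde{v}=Af^{+}+A^{\ast }f^{-}$, and $A\neq 0$ because the bound state is
unique. Let $\Pi $ be the projector onto the $u$ component. The two solutions
overlap only in the coefficient $u_{N}$, so that
\begin{equation}
\Psi _{d}^{T}\Psi _{b}=\Psi _{d}^{T}\Pi \Psi _{b}=u_{N}.  \label{overlap}
\end{equation}

For real $\omega $ and any vector $\Psi $,
\begin{equation}
\mathrm{Im}\,(\Psi ^{\dagger }D\Psi )=-\mathrm{Im}\,\mu \,\Vert \Psi \Vert ^{2}
+a_{M}\,\mathrm{Im}\left( f_{M+1}^{-}/f_{M}^{-}\right)
|\mathbf{e}^{T}\Psi |^{2}.  \label{flux}
\end{equation}
At real $\mu $ the last term equals
$-\sqrt{\kappa }\,|\mathbf{e}^{T}\Psi /f_{M}^{-}|^{2}$, by Eq.~(\ref{Wr}). A null
vector of $D(\mu _{b},\omega _{b})$ thus has $\mathbf{e}^{T}\Psi =0$, and its
extension by zeros is a bound state. So the kernel is spanned by $\Psi _{b}$ and,
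$D$ being symmetric, the range is the hyperplane $\Psi _{b}^{T}F=0$.

Consider the equation $D(\mu ,\omega _{b}+\delta )(\Psi _{b}+\chi )=0$ with
$\Psi _{b}^{T}\chi =0$. Since $\mathbf{e}^{T}\Psi _{b}=0$, we have
$(\partial _{\mu }D)\Psi _{b}=-\Psi _{b}$ and
$(\partial _{\omega }D)\Psi _{b}=-\Pi \Psi _{b}$. The first of these vectors lies
outside the range of $D$. The implicit-function theorem therefore gives a locally
unique analytic solution $\mu (\delta )$, $\chi (\delta )$, whose derivatives at
$\delta =0$ obey
\begin{equation}
D\chi ^{\prime }=(\mu ^{\prime }+\Pi )\Psi _{b}.  \label{first}
\end{equation}
Multiplication by $\Psi _{b}^{T}$ gives $\mu ^{\prime }=-P_{u}$. Now write
$\mathbf{e}^{T}\chi ^{\prime }=cf_{M}^{-}$ and multiply Eq.~(\ref{first}) by
$\Psi _{d}^{T}$, truncated to $n\leq M$. Using
$(H_{M}-\mu _{b})\Psi _{d}=-a_{M}\tilde{v}_{M+1}\mathbf{e}$ and Eqs.~(\ref{Wr})
and (\ref{overlap}), we find $-2i\sqrt{\kappa }Ac=u_{N}P_{v}$. Then
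Eq.~(\ref{flux}), applied to $\Psi _{b}+\chi $, yields
\begin{equation}
\gamma =2\sqrt{\kappa }\,|c|^{2}\delta ^{2}+O(\delta ^{3})
=\frac{u_{N}^{2}P_{v}^{2}}{2\sqrt{\kappa }\,|A|^{2}}\,\delta ^{2}
+O(\delta ^{3}).  \label{gammaA}
\end{equation}

\subsubsection{The exact amplitude}

It remains to find $|A|$. In terms of $X=\sum \rho _{n}u_{n}\zeta ^{n}$ and
$Y=\sum \rho _{n}v_{n}\zeta ^{n}$, Eqs.~(\ref{A}) and (\ref{B}) at
$(\mu _{b},\omega _{b})$ become
\begin{equation}
2\left( \zeta \frac{dX}{d\zeta }-NX\right) =\lambda Y,\qquad
Q\frac{dY}{d\zeta }+\left( \frac{\beta }{2}\frac{dQ}{d\zeta }-\mu _{b}\right) Y
=\lambda X,
\end{equation}
where $Q=g(1-2\zeta \cos \alpha +\zeta ^{2})$. The bound state gives a polynomial
solution $(X,Y)$, and $\Psi _{d}$ gives a solution $(\tilde{X},\tilde{Y})$
analytic at $|\zeta |<1$. By Liouville's formula, their determinant has the
logarithmic derivative $N/\zeta +[\mu _{b}-(\beta /2)dQ/d\zeta ]/Q$. Fixing the
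constant of integration by Eq.~(\ref{Psid}), we obtain
\begin{equation}
X\tilde{Y}-\tilde{X}Y=-\rho _{N}v_{0}\zeta ^{N}G(\zeta ),\qquad
G=(1-\zeta e^{i\alpha })^{-\beta /2+i\nu }
(1-\zeta e^{-i\alpha })^{-\beta /2-i\nu }.  \label{Liouville}
\end{equation}

We compare the Taylor coefficients of the two sides at large $n$. By Darboux's
theorem \cite{FS}, each singularity $(1-\zeta /\zeta _{0})^{-s}$ contributes
$n^{s-1}\zeta _{0}^{-n}/\Gamma (s)$, times the value of the regular factor at
$\zeta _{0}$. The coefficients of $G$ are thus
\begin{equation}
n^{\beta /2-1}\left[ Bn^{-i\nu }e^{in\alpha }+\mathrm{c.c.}+o(1)\right] ,\qquad
B=\frac{(1-e^{-2i\alpha })^{-\beta /2-i\nu }}{\Gamma (\beta /2-i\nu )}.
\end{equation}
As $\rho _{n}\sim n^{(\beta -1)/2}/\sqrt{\Gamma (\beta )}$, the coefficients of
$X\tilde{Y}$ have the same form, with $B$ replaced by
$AX(e^{-i\alpha })/\sqrt{\Gamma (\beta )}$. Those of $\tilde{X}Y$ are
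$O(n^{\beta /2-2})$, by Eq.~(\ref{A}). Because $0<\alpha <\pi $, the amplitudes
of $n^{-i\nu }e^{in\alpha }$ on the two sides of Eq.~(\ref{Liouville}) must
agree, hence
\begin{equation}
|A|\,|X(e^{i\alpha })|=\sqrt{\Gamma (\beta )}\,\rho _{N}|v_{0}|\,|B|\neq 0.
\label{Aexact}
\end{equation}
The identity $1-e^{-2i\alpha }=2\sin \alpha \,e^{i(\pi /2-\alpha )}$ gives
$|B|^{-2}=4\pi \sqrt{\kappa }\,\Gamma (\beta )w(\mu _{b})$. Inserting
Eq.~(\ref{Aexact}) in Eq.~(\ref{gammaA}) proves Eq.~(\ref{gamma}).

\subsubsection{The first-order states}

For the states (\ref{N1}),
$X=v_{0}(-\lambda /2+g\beta \zeta /\lambda )$, so that
$|X(e^{i\alpha })|^{2}=v_{0}^{2}(\mu _{b}^{2}+\kappa \beta ^{2})/\lambda ^{2}$.
Equation (\ref{gamma}) becomes
\begin{equation}
\gamma =\frac{2\pi g^{2}(\mu _{b}^{2}+\kappa \beta ^{2})\,w(\mu _{b})}
{\lambda ^{4}\left( 1+\lambda ^{2}/4+\beta g^{2}/\lambda ^{2}\right) ^{3}}\,
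\delta ^{2}+O(\delta ^{3}).  \label{gamma1}
\end{equation}
By Stirling's formula and $\pi -\alpha =2\arctan \sqrt{\kappa }$, at
$\lambda \rightarrow \infty $ the coefficient of $\delta ^{2}$ behaves as
\begin{equation}
\mathrm{const}\cdot \lambda ^{2\beta -8}
\exp \left( -\frac{\arctan \sqrt{\kappa }}{\sqrt{\kappa }}\,\lambda ^{2}\right) .
\end{equation}
Two even 1D states displayed in Ref.~\cite{HM} have
$(\kappa ,\lambda ,\omega _{b})=(3,2,1)$ and $(1,5,-10)$. For them,
Eq.~(\ref{gamma1}) gives $\gamma \approx 0.017\,\delta ^{2}$ and
$\gamma \approx 2\times 10^{-12}\,\delta ^{2}$, respectively. At strong coupling,
a slightly detuned mode is thus very hard to distinguish from a bound state.

\section{Bound states in nonlinear systems}

\subsection{Small-amplitude embedded solitons}

Let $\sigma =\pm 1$, and fix $\kappa $, $\lambda $, and a sector. The stationary
equation for $\Psi =\{U,V\}$ is
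\begin{equation}
(H-\mu )\Psi =\sigma \mathcal{N}(\Psi ),\qquad
\mathcal{N}(\Psi )=\{|U|^{2}U,|V|^{2}V\}.  \label{NL}
\end{equation}
We seek solutions in the space $\mathcal{X}$ of pairs with real coefficients and
finite norm
$\Vert \Psi \Vert _{\mathcal{X}}^{2}=\sum E_{n}^{2}(u_{n}^{2}+v_{n}^{2})
=\Vert H_{0}U\Vert ^{2}+\Vert H_{0}V\Vert ^{2}$. The identity
\begin{equation}
4\Vert H_{0}U\Vert ^{2}=\Vert \nabla ^{2}U\Vert ^{2}+\Vert r^{2}U\Vert ^{2}
+2\Vert r\nabla U\Vert ^{2}-2d\Vert U\Vert ^{2}
\end{equation}
shows that $\Vert H_{0}U\Vert $ is equivalent to the sum of the second-order
Sobolev norm and $\Vert r^{2}U\Vert $. For $d=1,2$ that Sobolev space is an
algebra of bounded functions. Hence $\mathcal{N}$, which preserves the sector, is
a continuous cubic map of $\mathcal{X}$ into itself.

The small solutions are described by two statements.

(i) \emph{If, at given $\omega $, a compact interval of $\mu $ contains no linear
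eigenvalue of the sector, there is $c_{0}>0$ such that Eq.~(\ref{NL}) has no
solution with $\mu $ in the interval and
$0<\Vert \Psi \Vert _{\mathcal{X}}<c_{0}$.}

(ii) \emph{Every normalized linear bound state $\Psi _{b}$ continues into a
branch of solutions $\Psi =\sqrt{\varepsilon }\,(\Psi _{b}+\chi )\in \mathcal{X}$
for small $\varepsilon >0$. Here $\chi =O(\varepsilon )$, $\omega $, and $\mu $
are analytic in $\varepsilon $, the power is $\varepsilon +O(\varepsilon ^{3})$,
and}
\begin{gather}
\omega =\omega _{b}+\frac{\sigma \varepsilon }{P_{v}}
\left( I_{b}-\frac{I_{d}}{u_{N}}\right) +O(\varepsilon ^{2}),\qquad
\mu =\mu _{b}-\sigma \varepsilon I_{b}-P_{u}(\omega -\omega _{b})
+O(\varepsilon ^{2}),  \label{shift}\\
I_{b}=\Psi _{b}^{T}\mathcal{N}(\Psi _{b}),\qquad
I_{d}=\Psi _{d}^{T}\mathcal{N}(\Psi _{b}).
\end{gather}
\emph{Up to the sign, there are no other small nonzero solutions in $\mathcal{X}$
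with $(\mu ,\omega )$ close to $(\mu _{b},\omega _{b})$.}

In these formulas $P_{u}$, $P_{v}$, and $u_{N}$ refer to $\Psi _{b}$. The product
with $\Psi _{d}$ is continuous on $\mathcal{X}$, as the coefficients of
$\Psi _{d}$ are $O(n^{-1/2})$. By analyticity, a fixed $\omega \neq \omega _{b}$
selects at most isolated values of the power on the branch, which is the
characteristic property of embedded solitons \cite{embedded}. A continuation of
embedded linear modes in nonlinear lattices was studied in Ref.~\cite{Palmero}.

\subsection{The inhomogeneous linear problem}

To prove the statements, we first solve $L\chi =F$ in $\mathcal{X}$, where
$L=H-\mu $, $\mu $ is real, and $F=\{F^{u},F^{v}\}\in \mathcal{X}$. At $n>M$ this
is Eq.~(\ref{tail}) with the right-hand side
$s_{n}=F_{n}^{v}+\lambda F_{n}^{u}/(E_{n}-\omega -\mu )$. By Eq.~(\ref{Wr}), it
is solved by
\begin{equation}
\chi _{n}^{v}=\frac{1}{\sqrt{\kappa }}\sum_{m>n}
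\mathrm{Im}\left( f_{m}^{+}f_{n}^{-}\right) s_{m}\quad (n\geq M),\qquad
\chi _{n}^{u}=\frac{\lambda \chi _{n}^{v}+F_{n}^{u}}{E_{n}-\omega -\mu }
\quad (n>M).
\end{equation}
Let $K_{0}F$ denote this pair, completed by zeros. Equation (\ref{Jost}) gives
$n|\chi _{n}^{v}|\leq \mathrm{const}\cdot \sum_{m>n}n^{1/2}m^{-3/2}(m|s_{m}|)$.
The kernel $n^{1/2}m^{-3/2}$, $m>n$, is bounded on $\ell ^{2}$ by Schur's test
with the weight $n^{-1/2}$, because $\sum_{m>n}n^{1/2}m^{-2}\leq n^{-1/2}$ and
$\sum_{1\leq n<m}m^{-3/2}\leq m^{-1/2}$. Thus $K_{0}$ is bounded on
$\mathcal{X}$, uniformly for bounded $\mu $.

The remainder $F-LK_{0}F$ is supported at $n\leq M$. By Section II B, for any
solution $\chi \in \mathcal{X}$ the difference $\chi -K_{0}F$ lies in the space
$Z$ with coordinates $u_{0},\ldots ,u_{M},v_{0},\ldots ,v_{M-1}$. The problem is
thereby reduced to
\begin{equation}
L\xi =F-LK_{0}F,\qquad \xi \in Z,  \label{finite}
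\end{equation}
which is a system of $2M+2$ equations for $2M+1$ unknowns. Its nonzero null
vectors are the bound states.

If $\mu $ is not an eigenvalue, $L$ is injective on $Z$, and so
$\Vert \chi \Vert _{\mathcal{X}}\leq C\Vert L\chi \Vert _{\mathcal{X}}$. The
constant is uniform on compact intervals free of eigenvalues. Applied to
Eq.~(\ref{NL}), this gives
$\Vert \Psi \Vert _{\mathcal{X}}\leq C^{\prime }\Vert \Psi \Vert
_{\mathcal{X}}^{3}$, which proves (i).

At $(\mu _{b},\omega _{b})$, with $M>N$, the kernel in $Z$ is one-dimensional, so
the range in Eq.~(\ref{finite}) has codimension two. Summation by parts shows
that $\Psi _{b}^{T}L\chi =\Psi _{d}^{T}L\chi =0$ whenever $\chi $ and $L\chi $
belong to $\mathcal{X}$. Indeed, the boundary term
$a_{n}(\tilde{v}_{n}\chi _{n+1}^{v}-\tilde{v}_{n+1}\chi _{n}^{v})$ is
$O(n^{-1/2})$. The truncations of $\Psi _{b}$ and $\Psi _{d}$ are linearly
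independent. Therefore $L\chi =F$ is solvable if and only if
\begin{equation}
\Psi _{b}^{T}F=\Psi _{d}^{T}F=0  \label{solv}
\end{equation}
(cf.\ the analogous conditions for finite-range potentials in Ref.~\cite{YL}).
The solution with $\Psi _{b}^{T}\chi =0$ is unique and is given by a bounded
operator, $\chi =KF$. We extend $K$ to all of $\mathcal{X}$ by composing it with
a bounded projector onto the subspace (\ref{solv}).

\subsection{Construction of the branch}

Set $\mu =\mu _{b}+\eta $, $\omega =\omega _{b}+\delta $, and
$\Psi =\sqrt{\varepsilon }\,(\Psi _{b}+\chi )$ with $\Psi _{b}^{T}\chi =0$.
Equation (\ref{NL}) becomes $L\chi =F$, with $L$ taken at
$(\mu _{b},\omega _{b})$ and
\begin{equation}
F=(\eta +\delta \,\Pi )(\Psi _{b}+\chi )
+\sigma \varepsilon \,\mathcal{N}(\Psi _{b}+\chi ).
\end{equation}
It is equivalent to $\chi -KF=0$ together with Eqs.~(\ref{solv}). This is an
analytic system for $(\chi ,\eta ,\delta )\in \mathcal{X}\times \mathbb{R}^{2}$,
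solved by zero at $\varepsilon =0$. Its Jacobian there is block-triangular. One
diagonal block is the identity on $\mathcal{X}$. By Eq.~(\ref{overlap}), the
other is
\begin{equation}
\begin{pmatrix}
1 & P_{u}\\
u_{N} & u_{N}
\end{pmatrix},
\end{equation}
whose determinant $u_{N}P_{v}$ is nonzero for every bound state, by
Eq.~(\ref{uN}). The analytic implicit-function theorem gives a locally unique
branch. To the first order, Eqs.~(\ref{solv}) read
$\eta +P_{u}\delta =-\sigma \varepsilon I_{b}$ and
$u_{N}(\eta +\delta )=-\sigma \varepsilon I_{d}$, which is Eq.~(\ref{shift}).

Finally, write any small nonzero solution as $\Psi =s\Psi _{b}+\Psi _{\perp }$,
with $\Psi _{b}^{T}\Psi _{\perp }=0$. The boundedness of $K$ gives
$\Vert \Psi _{\perp }\Vert _{\mathcal{X}}\leq
C(|\eta |+|\delta |+\Vert \Psi \Vert _{\mathcal{X}}^{2})
\Vert \Psi \Vert _{\mathcal{X}}$. Hence $s\neq 0$ and $\chi =\Psi _{\perp }/s$ is
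small, so $\pm \Psi $ lies on the branch, with $\varepsilon =s^{2}$. This
completes the proof of (ii).

\section{Conclusion}

We have determined when the linear coupling to an HO-trapped component can hold a
wave field in the anti-HO potential. This happens precisely on the surfaces
(\ref{main}), and the bound states are precisely the polynomial-Gaussian modes
(\ref{UV}). The solutions of Ref.~\cite{HM} are the first members of this
hierarchy. The codimension-one constraint is thus a condition for the existence
of a bound state, and not only for its solvability in closed form. Away from the
surfaces, the trapped core loses all its power. Near them, the leakage rate is
given by Eq.~(\ref{gamma}), and it may be extremely small at strong coupling.
Each linear state persists under the cubic nonlinearity if the mismatch is
adjusted according to Eq.~(\ref{shift}).

The nonlinear results are restricted to small amplitudes. The continuation of the
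branches to large powers, and their stability in the infinite domain, remain
open. It would also be useful to calculate the leakage rate far from the exact
families.

\end{document}
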